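\documentclass[aps,nofootinbib,floatfix]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Determining Quintessence Matter from the Frequency Shift and
Deflection of Finitely Many Light Rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that finitely many light rays determine a Schwarzschild space
surrounded by Kiselev's quintessence matter, including its unknown real
state parameters. No expansion in the mass $M$ or in the normalization
$\alpha$ is made. For $N$ components, the bending of $2N+1$ rays running
directly between two finite radii outside the photon sphere fixes the
metric, and this number is minimal. For one component and known mass,
the frequency shift and the bending of a single photon fix both $\alpha$
and $\omega_q$. For rays that pass the central body, the deflection
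angles at any three distances of closest approach $R$ fix
$(M,\alpha,\omega_q)$. This holds for $-1<\omega_q<0$ and either sign of
$\alpha$ when $2M/R+|\alpha|/R^{3\omega_q+1}\le1/20$. For
$-1/3\le\omega_q<0$ and nonnegative density it holds all the way to the
photon sphere.
\end{abstract}

\maketitle

\section{Introduction}

The accelerated expansion seen in supernova data \cite{SN} is commonly
attributed to dark energy. Quintessence \cite{CDS} and other dynamical
models differ from a cosmological constant in their state parameter, so
this parameter is the quantity one most wants to measure. Kiselev
\cite{Kiselev} found static black holes surrounded by matter with an
arbitrary constant state parameter $\omega_q$. This matter is anisotropic
and is not a cosmological scalar field \cite{Visser}. We keep the name
quintessence only as a label.

Liu, Lu and Gui \cite{LLG} calculated the frequency shift in this space
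and treated the deflection of light to first order for
$\omega_q=0,-1/3,-2/3,-1$. They then bounded the normalization $\alpha$
for each assumed $\omega_q$. Later work treated special values more
accurately \cite{Younas,SB}, allowed a general $\omega_q$ \cite{ABJ,HZ},
and added other Solar system tests \cite{Cardenas}. The most complete
weak field calculation is that of Liu, Liang and Jia \cite{LLJ}, who give
series for arbitrary $\omega_q$ with source and detector at finite
distance.

These papers calculate observables from given parameters. They leave
open whether different triples $(M,\alpha,\omega_q)$ can give the same
observations. Palomino Ylla \cite{Ylla} recently studied this
identifiability question numerically, and found that photon data remove
much of the degeneracy in $\omega_q$. The classical Abel inversion
\cite{Abel} is exact, but it needs a continuum of rays. We know of no
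uniqueness theorem for finitely many rays when the exponent in the metric
is unknown. In this paper we prove such theorems for the exact
observables, with the least possible number of data.

Our tools are total positivity and Chebyshev systems \cite{Karlin}.
Bhaskar and Song \cite{BS} obtained identifiability from Descartes' rule
of signs in population genetics, and section III uses the same strategy.
Wronskian criteria for the zeros of integrals are familiar from the
theory of Abelian integrals \cite{GMV}. The criterion and the estimates
needed in section IV are derived here.

Section II recalls the metric. Section III treats the frequency shift and
bending of rays without a turning point. Section IV treats the deflection
of rays with a turning point, and the estimates for its two cases are
given in the appendices. Section V relates the results to experiments,
and section VI concludes. The signature is $(+,-,-,-)$ and $G=c=1$.

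\section{Schwarzschild space surrounded by quintessence matter}

Kiselev's solution with $N$ components is
\begin{equation}\label{metric}
ds^2=f\,dt^2-\frac{dr^2}{f}-r^2(d\theta^2+\sin^2\theta\,d\varphi^2),
\qquad
f=1-\frac{2M}{r}-\sum_{j=1}^N\frac{\alpha_j}{r^{3\omega_j+1}} .
\end{equation}
The density of a component is $-3\omega_j\alpha_j/(8\pi r^{3\omega_j+3})$
\cite{Visser}. For $\omega_j<0$, positive density therefore means
$\alpha_j>0$, which is opposite to the sign used in \cite{LLG}.

Let $E$ and $L$ be the conserved components of the 4D momentum of an
equatorial photon. With $b=L/E>0$ and $u=1/r$, the null condition gives
\begin{equation}\label{orbit}
\left(\frac{du}{d\varphi}\right)^2=\frac1{b^2}-V(u),\qquad
V=u^2f=u^2-2Mu^3-\sum_j\alpha_ju^{3\omega_j+3}.
\end{equation}

We say that some data \emph{determine} the metric in a class if any two
members of the class with the same data have the same $f$. The parameters
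are then fixed up to the obvious ambiguities: the order of the components
is irrelevant, equal powers of $r$ merge, and $\omega_j$ has no meaning
when $\alpha_j=0$.

We use Descartes' rule for real exponents \cite{Karlin}. If
$q_1<\dots<q_n$, the number of positive zeros of a nonzero sum
$\sum c_iu^{q_i}$, counted with multiplicity, is at most the number of
sign changes of $(c_i)$. In particular it is at most $n-1$. The bound
$n-1$ remains true if one power is replaced by $\ln u$ times another.

\section{Frequency shift and bending between two radii}

Place a static emitter at $r_e=1/u_e$ and a static receiver at
$r_o=1/u_o>r_e$. We assume that
\begin{equation}\label{H}
f>0\quad\mbox{and}\quad V\mbox{ is strictly increasing on }[u_o,u_e].
\end{equation}
Thus the shell between them is static and lies outside the photon sphere.
Its field may be strong, and a cosmological horizon may lie beyond it. We
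call a ray \emph{direct} if $b^{-2}>V(u_e)$, so that it has no turning
point in the shell. Its frequency ratio, the azimuth it sweeps, and its
arrival angle $\vartheta$ from the radial direction are given by
\begin{equation}\label{obs}
\frac{\nu_o}{\nu_e}=\sqrt{\frac{f(r_e)}{f(r_o)}},\qquad
\Phi(b)=\int_{u_o}^{u_e}\frac{du}{\sqrt{b^{-2}-V(u)}},\qquad
\sin\vartheta=\frac{b\sqrt{f(r_o)}}{r_o}.
\end{equation}
Although $\Phi$ is nonlinear in $V$, it obeys an exact rule of signs.

\begin{lemma}\label{signs}
Let $V\not\equiv\tilde V$ be continuous and strictly increasing on
$[u_o,u_e]$. Suppose that $\Phi(b)=\tilde\Phi(b)$ for $n$ distinct values
of $b$ that are direct for both. Then $V-\tilde V$ changes sign at least
$n$ times in $(u_o,u_e)$.
\end{lemma}

\emph{Proof.} As in the seismic travel time problem \cite{GM}, we pass to
a distribution function. Let $\ell(v)$ be the length of
$\{u\in[u_o,u_e]:V(u)>v\}$, and put $\lambda=b^{-2}$. Since
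$(\lambda-V)^{-1/2}=\frac12\int_{-\infty}^V(\lambda-v)^{-3/2}dv$,
\begin{equation}\label{layer}
\Phi-\tilde\Phi=\frac12\int_I
\frac{\ell(v)-\tilde\ell(v)}{(\lambda-v)^{3/2}}\,dv ,
\end{equation}
where $I$ is the smallest interval containing the ranges of $V$ and
$\tilde V$. The function $\ell-\tilde\ell$ is continuous and is not
identically zero.

We have
$(\lambda-v)^{-3/2}=\Gamma(3/2)^{-1}\int_0^\infty t^{1/2}e^{-\lambda t}e^{vt}dt$.
Hence a determinant $\det[(\lambda_i-v_j)^{-3/2}]$ of any order is a
positive multiple of
\[
\int_{0<t_1<t_2<\cdots}\det[e^{-\lambda_it_l}]\,\det[e^{v_jt_l}]
\prod_l t_l^{1/2}\,dt_l .
\]
For strictly ordered $\lambda_i$ and $v_j$, Descartes' rule shows that
neither determinant in the integrand vanishes. So
$\det[(\lambda_i-v_j)^{-3/2}]$ has a fixed strict sign.

Suppose that $\ell-\tilde\ell$ has only $m<n$ sign changes. Take the
determinant of order $m+1$ with $m$ nodes at these sign changes and one
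variable node $v$. It is a combination of the functions
$(\lambda_i-v)^{-3/2}$ that vanishes, and changes sign, exactly at the
$m$ nodes. Its integral against $\ell-\tilde\ell$ is therefore nonzero.
This contradicts the vanishing of (\ref{layer}) at every $\lambda_i$.

Finally, put $u(v)=u_e-[\ell(v)+\tilde\ell(v)]/2$, which is nondecreasing
in $v$. If $\ell(v)>\tilde\ell(v)$, then $V(u(v))>v\ge\tilde V(u(v))$,
and the same holds with the two metrics exchanged. So $V-\tilde V$ has at
least as many sign changes as $\ell-\tilde\ell$. $\square$

\begin{theorem}\label{direct}
Consider the metrics (\ref{metric}) with at most $N$ components and
arbitrary real parameters that satisfy (\ref{H}). Each of the following
sets of data, taken on distinct direct rays, determines the metric:

(a) $\Phi$ at any $2N+1$ values of $b$;

(b) $M$, the ratio $\nu_o/\nu_e$, and $\Phi$ at any $2N-1$ values of $b$;

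(c) $f(r_o)$, the ratio $\nu_o/\nu_e$, and $\Phi$ at any $2N-1$ arrival
angles.

\noindent If all $\alpha_j\ge0$ and $\omega_j<0$, then $\Phi$ at any
$2N+2$ values of $b$ determines the metric among all those that satisfy
(\ref{H}) and these sign conditions, whatever their number of components.
\end{theorem}

\emph{Proof.} Let $V\not\equiv\tilde V$ give the same data. Their
difference contains at most $2N+1$ powers of $u$, so it has at most $2N$
positive zeros. In case (a) this contradicts Lemma \ref{signs}.

In case (b) the mass terms cancel, and there are at most $2N-1$ zeros. By
Lemma \ref{signs} there are exactly $2N-1$, all of them sign changes
inside the shell. So $f-\tilde f$ has opposite signs at $r_e$ and $r_o$.
But equal frequency ratios mean that $\tilde f/f$ has the same value at
both radii, a contradiction.

In case (c), $f$ and $\tilde f$ agree at both radii, and equal arrival
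angles give equal values of $b$. With the $2N-1$ interior zeros, there
are $2N+1$ zeros, again too many.

For the last statement, a coefficient of $\tilde V-V$ can be positive
only at the $N$ exponents $3\omega_j+3$ of $V$ and at the largest
exponent $3$. The coefficients thus change sign at most $2N+1$ times,
whereas Lemma \ref{signs} requires $2N+2$ zeros. $\square$

Each of (a), (b) and (c) consists of $2N+1$ numbers. Fewer cannot
suffice, because no continuous map from an open subset of
$\mathbb R^{2N+1}$ to $\mathbb R^{2N}$ is injective. For $N=1$, case (b)
says that the frequency shift and bending of one photon give both
$\alpha$ and $\omega_q$. Case (c) needs no prior knowledge of $b$, since
$f(r_o)=(dr/dl)^2$ is a local quantity, with $l$ the proper radial
length.

\section{Deflection of light}

From now on there is one component, and we write
\[
p=3\omega_q+3\in(0,3),\qquad k=p-2,\qquad a=3-p=1-k .
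\]
As in \cite{LLG}, a ray is labelled by its distance of closest approach
$R=1/u_0$ and is followed to $u=0$ on both sides. Put $z=\ln u_0$ and
$x=u/u_0$, and define
\begin{equation}\label{Q}
Q(z,x)=\frac{V(u_0)-V(xu_0)}{u_0^2(1-x^2)}=1-Ah_3(x)-Bh_p(x),\qquad
h_q=\frac{1-x^q}{1-x^2},
\end{equation}
where $A=2Me^z$ and $B=\alpha e^{kz}$. When $Q>0$ for $0\le x\le1$, the
exact deflection angle is
\begin{equation}\label{angle}
\delta\varphi(R)=2\int_0^1\frac{dx}{\sqrt{(1-x^2)\,Q}}-\pi .
\end{equation}

\begin{theorem}\label{moderate}
The angles $\delta\varphi(R_i)$ at any three radii $R_1>R_2>R_3$
determine the metric among those with $-1<\omega_q<0$, $M\ge0$ and
\begin{equation}\label{bound}
\frac{2M}{R}+\frac{|\alpha|}{R^{3\omega_q+1}}\le\frac1{20}
\end{equation}
at $R=R_1$ and $R=R_3$.
\end{theorem}

\begin{theorem}\label{strong}
The angles $\delta\varphi(R_i)$ at any three radii $R_1>R_2>R_3$ outside
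the photon sphere determine the metric among those with
$-1/3\le\omega_q<0$, $M\ge0$ and $\alpha\ge0$. Equivalently, the
deflection curves of two different metrics of this class meet at most
twice.
\end{theorem}

Two rays cannot suffice, by the dimension argument of section III. The
value $\omega_q=-1$ must be excluded, because $h_0=0$ and $\alpha$ drops
out of (\ref{angle}) \cite{LLG}. The range in Theorem \ref{strong} is the
one without a cosmological horizon. The results are collected in
TABLE \ref{table}.

\begin{table}[h]
\caption{Minimal data that determine the metric.}\label{table}
\begin{tabular}{llll}
\hline
unknowns & range & field strength & data\\
\hline
$M$, $\alpha_j$, $\omega_j$ ($j\le N$)\quad & all real values
 & any, subject to (\ref{H}) & $2N+1$ direct rays\\
$\alpha$, $\omega_q$ & all real values
 & any, subject to (\ref{H}) & one direct ray and its frequency shift\\
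$M$, $\alpha$, $\omega_q$ & $-1<\omega_q<0$
 & bounded by (\ref{bound}) & three deflection angles\\
$M$, $\alpha$, $\omega_q$ & $-1/3\le\omega_q<0$, $\alpha\ge0$\quad
 & up to the photon sphere\quad & three deflection angles\\
\hline
\end{tabular}
\end{table}

Lemma \ref{signs} does not apply here, since the upper limit of
integration moves with the ray. We study instead the response of the
angle. A change $V\to V-\epsilon\chi$ changes $\delta\varphi$ at first
order by $\epsilon X[\chi]$, where
\begin{equation}\label{X}
X[\chi](z)=\int_0^{u_0}
\frac{\chi(u_0)-\chi(u)}{[V(u_0)-V(u)]^{3/2}}\,du .
\end{equation}
For a pair of metrics, let $X$ denote the average of (\ref{X}) over the
potentials $V_s=(1-s)V+s\tilde V$, $0\le s\le1$. A single metric is the
case $\tilde V=V$. With $Q_s$ the function (\ref{Q}) of $V_s$, we have
\begin{equation}\label{Xq}
X_q:=X[u^q]=\int_0^1\frac{e^{(q-2)z}h_q\,\Omega}{\sqrt{1-x^2}}\,dx>0,
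\qquad \Omega(z,x)=\int_0^1Q_s^{-3/2}\,ds .
\end{equation}

\begin{lemma}\label{cheb}
Let $J$ be an interval of $z$. Let $\psi=u^p\ln u$, or
$\psi=u^{\tilde p}$ with $0<\tilde p<3$ and $\tilde p\ne p$. Assume
either that

(i) $V$ and $\tilde V$ are as in Theorem \ref{moderate} and satisfy
(\ref{bound}) on $J$; or that

(ii) $\tilde V=V$ is as in Theorem \ref{strong} and $J$ lies outside its
photon sphere.

\noindent Then $X_3/X_p$ is strictly increasing on $J$, and every
nontrivial combination of $X_p$, $X_3$ and $X[\psi]$ has at most two
zeros in $J$. In case (ii), $X[u^p\ln u]/X_p$ is also strictly
increasing.
\end{lemma}

Appendix \ref{appA} reduces this lemma to an inequality for the
integrands. Appendices \ref{appB} and \ref{appC} prove the inequality in
the two cases.

\emph{Proof of Theorem \ref{moderate}.} The left side of (\ref{bound}) is
convex in $z$, so the bound holds for $R_3\le R\le R_1$. Integration
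along $V_s$ gives the exact identity
$\delta\tilde\varphi-\delta\varphi=X[V-\tilde V]$. The difference
$V-\tilde V$ is a combination of $u^p$, $u^3$ and $u^{\tilde p}$. By
Lemma \ref{cheb}, three zeros force $V=\tilde V$. $\square$

For $\omega_q<-1/3$ and $\alpha>0$, the ends of the ray in (\ref{angle})
lie beyond the cosmological horizon. Theorem \ref{moderate} also holds
for the azimuth swept between finite radii $r_e$ and $r_o$, in the
following sense. Fix the $R_i$ and confine $\omega_q$ to a compact
subinterval of $(-1,0)$. Take $\psi=(u^{\tilde p}-u^p)/(\tilde p-p)$,
which becomes $u^p\ln u$ at $\tilde p=p$. The Wronskians of Appendix
\ref{appA} are then continuous and nonzero on a compact set of
parameters. Cutting off the two legs changes each $X$ and its first two
derivatives by $O(1/r_e+1/r_o)$, uniformly. So the proof applies once
$r_e$ and $r_o$ exceed a radius that is independent of $M$ and $\alpha$.

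\emph{Proof of Theorem \ref{strong}.} Write
$D_i(M,\alpha,p)=\delta\varphi(R_i)$, with $z_1<z_2<z_3$, and let
$\delta_i$ be the given values. The derivatives of $D_i$ with respect to
$M$, $\alpha$ and $p$ are $2X_3$, $X_p$ and $\alpha X[u^p\ln u]$,
evaluated at $z_i$. If $\delta_3=0$ the space is flat, so let
$\delta_3>0$.

Fix $p\in[2,3)$. The allowed pairs $(M,\alpha)$ form the triangle
$M\ge0$, $\alpha\ge0$, $Q(z_3,1)>0$. The function $D_3$ vanishes at the
origin and increases in both variables. It diverges on the side
$Q(z_3,1)=0$, where $Q=O(1-x)$. Hence $D_3=\delta_3$ defines a curve
$M=M(\alpha)$ that runs from the axis $\alpha=0$ to the axis $M=0$. Along
this curve, Lemma \ref{cheb} gives
\[
\frac{dD_2}{d\alpha}=X_3(z_2)
\left[\frac{X_p}{X_3}(z_2)-\frac{X_p}{X_3}(z_3)\right]>0 .
\]
So $D_2$ rises from a Schwarzschild value $D_S$, which does not depend on
$p$, to a value $D_K(p)$ at $M=0$. If $\delta_2=D_S$, then $\alpha=0$ and
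the metric is determined. We may therefore assume $\delta_2>D_S$.

On $M=0$ with $D_3$ fixed, the last part of Lemma \ref{cheb} gives
\[
\frac{dD_K}{dp}=\alpha X_p(z_2)
\left[\frac{X[u^p\ln u]}{X_p}(z_2)-\frac{X[u^p\ln u]}{X_p}(z_3)\right]<0 .
\]
Thus the exponents for which $D_2=\delta_2$ and $D_3=\delta_3$ can be
solved form an interval, namely $\{p\in[2,3):D_K(p)\ge\delta_2\}$. On it
the solution $M(p)$, $\alpha(p)$ is unique and has $\alpha>0$. By the
implicit function theorem it is continuous, and smooth in the interior.

Along this solution, $dD_i/dp$ is the value at $z_i$ of
\[
2M'(p)X_3+\alpha'(p)X_p+\alpha X[u^p\ln u].
\]
This combination is nontrivial and vanishes at $z_2$ and $z_3$. By Lemma
\ref{cheb} it cannot vanish at $z_1$. Hence $D_1$ is strictly monotone in
$p$, and at most one $p$ gives $D_1=\delta_1$. $\square$

\section{Experimental constraints}

To first order, (\ref{angle}) reduces to the known formula
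\cite{ABJ,LLJ}
\begin{equation}\label{first}
\delta\varphi\simeq\frac{4M}{R}
+\frac{\sqrt\pi\,\Gamma\!\left(\frac{p+1}2\right)}{\Gamma\!\left(\frac p2\right)}
\,\frac{\alpha}{R^{k}} .
\end{equation}
The last term is $\pi\alpha/2$ for $\omega_q=-1/3$ and $\alpha R$ for
$\omega_q=-2/3$. These two terms are missing from Table I of \cite{LLG}.
For three radii with $R_1/R_2=R_2/R_3=\Lambda$, put
$m_i=R_i\,\delta\varphi(R_i)/4$. Then (\ref{first}) gives
\begin{equation}\label{prony}
\omega_q\simeq-\frac{1}{3\ln\Lambda}\ln\frac{m_1-m_2}{m_2-m_3}.
\end{equation}
This elementary inversion does not imply uniqueness for the exact angles.
It degenerates as $\alpha\to0$ or $\omega_q\to0$, where the neglected
terms can exceed the differences $m_i-m_j$. Theorems \ref{moderate} and
\ref{strong} include these regimes and require no minimum separation of
the rays.

At the solar limb $2M/R\simeq4.2\times10^{-6}$, four orders of magnitude
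below the limit (\ref{bound}). Hence there is no exact degeneracy that
would force an analysis of solar deflection to assume $\omega_q$, or to
take $M$ from planetary motion. Three angles suffice in principle, and a
fourth tests the model. In the setting of Theorem \ref{strong}, the proof
also gives a reconstruction by three nested equations, each monotone in
one variable. These statements concern exact data, and we claim no new
numerical bound on $\alpha$.

\section{Conclusion}

We have shown how many light rays are needed to recover the parameters of
the Kiselev metric.

1. For direct rays, the bending obeys an exact rule of signs. As a result
$2N+1$ rays determine $N$ components and the mass, for arbitrary state
parameters and at finite distance. If the densities are positive, one
more ray excludes any further components.

2. If the mass is known, the frequency shift replaces one ray. A single
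photon then determines both $\alpha$ and $\omega_q$.

3. Three deflection angles determine $(M,\alpha,\omega_q)$ for all
$-1<\omega_q<0$ under the bound (\ref{bound}). For $-1/3\le\omega_q<0$
and $\alpha\ge0$ they do so for all scattered rays, including those that
wind many times around the black hole.

4. The areal radii are assumed known throughout. For rays with a turning
point, we have not proved uniqueness beyond (\ref{bound}) when
$\omega_q<-1/3$ or $\alpha<0$, nor when the rays are labelled by $b$
instead of $R$. Also, $\omega_q$ necessarily becomes sensitive to
measurement errors as $\alpha\to0$.

\appendix

\section{Reduction to an inequality for the integrands}\label{appA}

A dot denotes $\partial/\partial z$, and $W$ denotes a Wronskian in $z$.
Since $X_p>0$, two applications of Rolle's theorem give the first two
claims of Lemma \ref{cheb} provided that
\begin{equation}\label{goal}
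W(X_p,X_3)>0,\qquad W(X_p,X_3,X[\psi])\ne0\qquad\mbox{on }J .
\end{equation}

With $t=-\ln x$, the function $\partial_q\ln h_q=t/(e^{qt}-1)$ increases
with $x$. So $h_{q'}/h_q$ increases with $x$ when $q'>q$. In particular
$h_q$ runs monotonically from $1$ to $q/2$, and $g=h_3/h_p$ increases
from $1$ to $3/p$. Define
\[
\mu=\frac{e^{kz}h_p\,\Omega}{\sqrt{1-x^2}},\qquad S=\frac{\dot\Omega}{\Omega}.
\]
Then $X_p=\int\mu\,dx$, $X_3=e^{az}\int g\mu\,dx$ and $\dot\mu=(k+S)\mu$.
Subscripts $\mp$ will denote values at two points $x_-<x_+$, and we put
\[
\kappa=g_+/g_-\in[1,3/p],\qquad d=S_+-S_- .
\]
Writing products of integrals as double integrals gives
\begin{equation}\label{W2}
W(X_p,X_3)=e^{az}\iint_{x_-<x_+}
\big[(\kappa+1)a+(\kappa-1)d\big]\,g_-\mu_-\mu_+\,dx_-dx_+ .
\end{equation}

\emph{Choice of the third function.} Fix $z_*\in J$ and $u_*=e^{z_*}$.
Choose a nonzero $\chi$ in the span of $u^p$, $u^3$ and $\psi$ with
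$\chi'(u_*)=\chi''(u_*)=0$. By Descartes' rule, $\chi$ must involve
$\psi$, and $\chi'$ has no other positive zero. We may thus take $\chi$
increasing, and it suffices to prove $W(X_p,X_3,X[\chi])>0$ at $z_*$.

For $u_0=u_*+\epsilon$ with $\epsilon\ge0$, set
\begin{equation}\label{Xhat}
\hat X(z)=\int_0^1ds\int_0^{u_*}[\chi(u_*)-\chi(u)]\,K\,du,\qquad
K=[V_s(u_0)-V_s(u)]^{-3/2}.
\end{equation}
Because $Q_s$ is bounded away from zero, $K=O((u_0-u)^{-3/2})$. The
difference $X[\chi]-\hat X$ is the average over $s$ of
\[
[\chi(u_0)-\chi(u_*)]\int_0^{u_*}K\,du
+\int_{u_*}^{u_0}[\chi(u_0)-\chi(u)]K\,du
=O(\epsilon^3\epsilon^{-1/2})+O(\epsilon^2\epsilon^{1/2}).
\]
The weight in (\ref{Xhat}) is $O((u_*-u)^3)$, while
$\ddot K=O((u_0-u)^{-7/2})$. So $\hat X$ can be differentiated twice
under the integral, down to $\epsilon=0$. Since $X[\chi]$ is smooth and
differs from $\hat X$ by $O(\epsilon^{5/2})$, the two have the same value
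and the same first two derivatives at $z_*$. The weight in (\ref{Xhat})
is positive. It is therefore enough to prove $W(X_p,X_3,K)>0$ at $z_*$
for each fixed $s$ and $u<u_*$.

\emph{The determinant.} At fixed $u$ we have $\dot K=-\tau K$ and
$\ddot K=(\tau^2-\dot\tau)K$. Put $y=u/u_0$ and
$S^{(s)}=-\frac32\dot Q_s/Q_s$. From $u_0V_s'(u_0)=2u_0^2Q_s(z,1)$ we get
\begin{equation}\label{tau}
\tau=\frac{3Q_s(z,1)}{(1-y^2)Q_s(z,y)},\qquad
\dot\tau=\frac23\,\tau\,\big[3-S^{(s)}(z,1)-\tau\big].
\end{equation}
In $W(X_p,X_3,K)$, add $2\tau$ times the second row and
$\tau^2+\dot\tau$ times the first row to the third row. Then add $\tau$
times the first row to the second. The last column becomes $(K,0,0)$.
With
\[
Y=k+\tau+S,\qquad Z=\dot S+\dot\tau,
\]
the result is
\begin{align}
\frac{W(X_p,X_3,K)}{Ke^{az}}
&=\int Y\mu\,dx\int[(Y+a)^2+Z]g\mu\,dx
-\int(Y+a)g\mu\,dx\int(Y^2+Z)\mu\,dx\nonumber\\
&=\iint_{x_-<x_+}\mathcal G\,g_-\mu_-\mu_+\,dx_-dx_+,
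\qquad \mathcal G=\kappa F+\bar F,\label{W3}
\end{align}
where
\begin{align}
F&=Y_-(Y_++a)(a+d)+Y_-Z_+-(Y_++a)Z_-,\label{F}\\
\bar F&=Y_+(Y_-+a)(a-d)+Y_+Z_--(Y_-+a)Z_+ .
\end{align}
In terms of $\Sigma=Y_-(Y_++a)+Y_+(Y_-+a)$,
\begin{align}
F+\bar F&=a\,(\Sigma-d^2-Z_--Z_+),\label{sum}\\
F-\bar F&=d\,(\Sigma-a^2)+(2Y_-+a)Z_+-(2Y_++a)Z_- .\label{diff}
\end{align}
Thus (\ref{goal}) follows if $\mathcal G$ and the bracket in (\ref{W2})
are positive for all $x_-<x_+$, $s$ and $y$.

\section{The case of $-1<\omega_q<0$ in a moderate field}\label{appB}

For $0<q\le3$ we have
\[
0<h_q\le\tfrac32,\qquad |q-2|\,h_q\le2,\qquad (q-2)^2h_q\le4,\qquad
|h_q(1)-h_q(y)|\le1 .
\]
So (\ref{bound}) gives $Q_s\ge37/40$, $|\dot Q_s|\le1/10$,
$|\ddot Q_s|\le1/5$ and $|Q_s(z,1)-Q_s(z,y)|\le1/20$. Hence
$|S^{(s)}|\le6/37<1/6$.

The quantities $S$ and $\dot S+S^2$ are weighted averages over $s$ of
$S^{(s)}$ and of $\frac53(S^{(s)})^2-\frac32\ddot Q_s/Q_s$, respectively.
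Together with (\ref{tau}), this gives
\[
|S|\le\tfrac16,\qquad|d|\le\tfrac13,\qquad|\dot S|\le\tfrac25,\qquad
\tau\ge\tfrac{17}6,\qquad
\dot\tau\le\tfrac23\tau\left(\tfrac{19}6-\tau\right)\le\tfrac23 .
\]
Since $k>-2$ and $k+a=1$, we get $Y\ge2/3$ and $Y+a\ge11/3$. Therefore
\[
\Sigma\ge\tfrac{44}9,\qquad|\Sigma-a^2|\le\Sigma,\qquad
2(Y_-+Y_++a)\le\left(\tfrac32+\tfrac3{11}\right)\Sigma\le2\Sigma .
\]

Put $\sigma=(\kappa-1)/(\kappa+1)$, so that $0\le\sigma\le a/(3+p)\le a/3$.
Then $a+\sigma d$ lies between $8a/9$ and $10a/9$, and the bracket in
(\ref{W2}) is positive. Next,
\[
\frac{2\mathcal G}{\kappa+1}=(F+\bar F)+\sigma(F-\bar F).
\]
By (\ref{sum}) and (\ref{diff}), the terms containing $\dot\tau$ add up
to $-2\dot\tau(a+\sigma d)\ge-40a/27$. Estimating the other terms with
the bounds above, we find
\[
\frac{2\mathcal G}{a(\kappa+1)}
\ge\Sigma\left(1-\frac19-\frac4{15}\right)-\frac19-\frac45-\frac{40}{27}
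\ge\frac{1232}{405}-\frac{969}{405}>0 .
\]
This proves case (i) of Lemma \ref{cheb}.

\section{The case of $-1/3\le\omega_q<0$ up to the photon sphere}\label{appC}

Here $0\le k<1$ and $A,B\ge0$, and we omit the argument $z$. The function
$Q$ is nonincreasing in $x$, and $Q(1)=1-3A/2-pB/2$ is positive exactly
outside the photon sphere. Near that sphere $S$ is unbounded, so the
estimates of Appendix \ref{appB} are not available.

\emph{Step 1: monotonicity.} With $\xi=1/h_p$,
\begin{equation}\label{S}
S=\frac32\,\frac{Ag+kB}{\xi-Ag-B},\qquad
\dot S=\frac23S^2+\beta S,\qquad \beta=\frac{Ag+k^2B}{Ag+kB}\in[0,1].
\end{equation}
If $A=kB=0$, then $S=0$ and we set $\beta=0$. Both $S$ and $\beta$ are
nonnegative and nondecreasing in $x$. So $d\ge0$, and (\ref{W2}) is
positive.

Also $X[u^p\ln u]/X_p=z+\langle\partial_p\ln h_p\rangle$, where the mean
is taken with weight $\mu$. Its derivative is
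$1+\mathrm{Cov}(\partial_p\ln h_p,S)$. This is at least $1$, since both
functions are nondecreasing in $x$. The last claim of Lemma \ref{cheb}
follows, and it remains to prove $\mathcal G>0$.

From $Q(1)=Q(0)-(A+kB)/2$ we get $3Q(1)/Q(0)=3-S(0)$, so $S(0)<3$. Since
$V\ge0$ on $[0,u_0]$, we have $(1-y^2)Q(y)\le Q(0)$. Then (\ref{tau})
gives $\tau\ge3-S(0)$, and consequently
\begin{equation}\label{Y}
\dot\tau\le0,\qquad Y\ge3,\qquad Y\ge S+k,\qquad
\dot S\le\tfrac23Y^2+aY .
\end{equation}
The last inequality uses (\ref{S}) and $4k/3+a\ge1$.

The contribution of $\dot\tau$ to $\mathcal G$ is
$-\dot\tau[(\kappa+1)a+(\kappa-1)d]\ge0$. We drop it, and take $Z=\dot S$
from now on. Then
\[
F=\big[Y_-(Y_++a)(a+d)-a\dot S_-\big]
+Y_-Y_+\left(\frac{\dot S_+}{Y_+}-\frac{\dot S_-}{Y_-}\right)\ge0 .
\]
The first bracket is nonnegative by (\ref{Y}). The second is nonnegative
because $\dot S/Y=(\frac23S+\beta)S/(S+k+\tau)$ is nondecreasing in $x$.
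Thus $\mathcal G$ is nondecreasing in $\kappa$, and we need a lower bound
on $\kappa$.

\emph{Step 2: a lower bound on $\kappa$.} We claim that
\begin{equation}\label{kappa}
\kappa-1\ge\frac{a\,(d-3/2)}{S_-S_+}\qquad\mbox{if }d>3/2 .
\end{equation}
In this case $A+kB>0$, so $S>0$ for all $x$.

First, $\xi$ is a convex function of $g$. For $k=0$ it is constant. For
$k>0$, a straight line meets the curve $(g,\xi)$ where a combination of
$1-x^p$, $1-x^3$ and $1-x^2$ vanishes. Such a combination has at most
three positive zeros, one of which is $x=1$. So the curve meets every
line at most twice for $0<x<1$, and it is either convex or concave. Its
slope at $x=0$ is $-\infty$, because $g\simeq1+x^p$ and $\xi\simeq1-x^2$
there. Hence it is convex. Expansion at $x=1$ gives $d\xi/dg=-2k/(3a)$ at
that end.

It follows that
\[
\eta:=\frac{3}{2S}=(\xi-Ag-B)\cdot\frac1{Ag+kB}
\]
is convex in $g$, being a product of positive, nonincreasing, convex
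functions. At $x=1$,
\[
-\frac{d\eta}{dg}\ge\frac{2k/(3a)+A}{3A/p+kB}
=\frac p{3a}\left[1+\frac{2kQ(1)}{3A+kpB}\right]\ge\frac p{3a}.
\]
Write $\eta_0$ and $\eta_1$ for the values at $x=0$ and $x=1$. Then
\[
\eta_1=\frac{(A+kB)(\eta_0-\frac12)}{\frac32A+\frac p2kB}
\ge\frac23\eta_0-\frac13 .
\]
The graph of $\eta$ lies above its tangent at $g=3/p$, so
\begin{equation}\label{tangent}
\eta\ge\eta_1+\frac p{3a}\left(\frac3p-g\right)
\ge\frac23\eta_0-\frac p{3a}(g-1).
\end{equation}
Using convexity, and then (\ref{tangent}) at $x_+$, we obtain
\[
g_+-g_-\ge(\eta_--\eta_+)\,\frac{g_+-1}{\eta_0-\eta_+}
\ge\frac ap\,(\eta_--\eta_+)\left(2-\frac{\eta_+}{\eta_0-\eta_+}\right).
\]
Here $\eta_--\eta_+=3d/(2S_-S_+)$ and
$\eta_+/(\eta_0-\eta_+)=S(0)/(S_+-S(0))\le3/d$. Dividing by $g_-\le3/p$
proves (\ref{kappa}).

\emph{Step 3: positivity.} By (\ref{kappa}) and (\ref{Y}), we may lower
$\kappa$ to
\[
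\kappa_*=1+\frac{a\,\max(d-3/2,\,0)}{Y_-(Y_+-k)} .
\]
In $\kappa_*F+\bar F$, the coefficient of $\dot S_+$ is
$(\kappa_*-1)Y_--a\le0$. That of $\dot S_-$ is
$Y_+-\kappa_*(Y_++a)\le0$. We may therefore replace each $\dot S_\pm$ by
its upper bound $\frac23Y_\pm^2+aY_\pm$. Since $Y_+=Y_-+d$, equations
(\ref{F}) and (\ref{sum}) then become
\begin{align*}
F&=\tfrac53Y_-Y_+d+aY_-\left(2d+\tfrac13Y_-\right)
\ge\tfrac53\,d\,Y_-(Y_++a),\\
F+\bar F&=a\left(\tfrac23Y_-Y_+-\tfrac53d^2\right).
\end{align*}
If $d\le3/2$, then $\mathcal G/a\ge6-15/4>0$. If $d>3/2$, we use
$(Y_++a)/(Y_+-k)\ge1+1/Y_+$ to get
\[
\frac{\mathcal G}{a}\ge
\frac53\,d\left(d-\frac32\right)\left(1+\frac1{Y_+}\right)
+\frac23Y_-Y_+-\frac53d^2 .
\]
Multiplied by $Y_+$, the right side equals
\[
\frac23Y_-^3+\left(\frac43Y_-^2-\frac52Y_--\frac52\right)d
+\left(\frac23Y_--\frac56\right)d^2 .
\]
Every coefficient is positive for $Y_-\ge3$. So $\mathcal G>0$, which
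proves case (ii) of Lemma \ref{cheb}.

\end{document}
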